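\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}^{n+1}(\kappa)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Int}{Int}

\begin{document}
\title[Gauss curvature flows in space forms]
{A short proof of convergence for flows by powers of the Gauss curvature in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Huang proved that a strictly convex hypersurface of the sphere or of
hyperbolic space, moving by a power $\alpha>0$ of its Gauss curvature, shrinks to
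a point in finite time, and becomes round if $\alpha>\frac1{n+2}$. We give a
simpler proof. A single estimate for the principal radii serves both the original
and the rescaled flow. No separate lower bound for the rescaled Gauss curvature is
needed, nor is the theory of the entropy point. We also give a short proof of the
classification of solitons, so that only classical results are quoted.
\end{abstract}

\maketitle

\section{Introduction}

The flow of a convex hypersurface $M_t=P(M,t)$ by a power of its Gauss curvature
$K$ is
\begin{equation}\label{flow}
\partial_tP=-K^\alpha\nu,\qquad \alpha>0,
\end{equation}
where $\nu$ is the outer unit normal. Firey \cite{F} proposed the case $\alpha=1$
to describe the wearing of stones. In $\R^{n+1}$, solutions shrink to a point by
the work of Tso \cite{Tso} and Chow \cite{Chow}. For $\alpha>\frac1{n+2}$ they
become round. This was proved by Chow \cite{Chow} for $\alpha=\frac1n$, and by
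Andrews for $n=2$, $\alpha=1$ \cite{A99} and for curves \cite{A03}. In general,
Guan--Ni \cite{GN} and Andrews--Guan--Ni \cite{AGN} obtained convergence to a
soliton, and Choi--Daskalopoulos \cite{CD} and Brendle--Choi--Daskalopoulos
\cite{BCD} showed that solitons are spheres. Other proofs of the last fact are due
to Saroglou \cite{Sar} and, for $\alpha\le\frac12$ and $\alpha=1$, to
Ivaki--Milman \cite{IM}.

Let $\NN$, $n\ge1$, be the simply connected space form of curvature $\kappa=\pm1$.
We call a closed, connected, smoothly embedded hypersurface \emph{strictly convex}
if its principal curvatures are positive. The subject of this paper is the
following theorem of Chen and Huang \cite{CH}.

\begin{theorem}\label{main}
Let $M_0\subset\NN$ be strictly convex and let $\alpha>0$. Then \eqref{flow} has a
unique maximal smooth solution. It is defined on a finite interval $[0,T)$, and
$M_t$ shrinks to a point $o$ as $t\to T$. If $\alpha>\frac1{n+2}$, then
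\[
\big((1+n\alpha)(T-t)\big)^{-\frac1{1+n\alpha}}\exp_o^{-1}(M_t)
\]
converges in $C^\infty$ to the unit sphere of $T_o\NN$.
\end{theorem}

The rescaling in \cite{CH} fixes the volume of a projection of the enclosed body.
We prove convergence in that form too, in Proposition \ref{conv}.

The proof in \cite{CH} projects the flow to $\R^{n+1}$, proves contraction by two
maximum principle estimates, and shows that the entropy of \cite{GN,AGN} is
monotone after a small correction. We keep these ideas. From there, \cite{CH}
bounds the rescaled support function from below using the stability theory of the
entropy point from \cite{AGN}. It then bounds the rescaled Gauss curvature from
below, estimates the principal radii a second time, and quotes \cite{BCD}. Later
work on related flows, such as \cite{LWZ}, follows the same plan. Our proof differs
in three ways.

\begin{enumerate}
\item \emph{Two parabolic maximum principle arguments replace four.} We estimate
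the principal radii once, relative to a decreasing length scale (Lemma
\ref{radii}). The change of scale produces a term proportional to $K^{-\alpha}$.
Instead of bounding this term, we give it a good sign by subtracting a multiple of
the support function from the test function. The rescaled flow then needs no
curvature computation of its own.

\item \emph{The entropy point is not used.} Monotonicity directly yields an
integral inequality for any Hausdorff limit of the rescaled bodies, and a
reflection shows that the origin is interior to that limit (Theorem \ref{C0}). We
need neither the existence, stability and continuity of the entropy point, nor the
Blaschke--Santal\'o inequality.

\item \emph{The solitons are classified in about a page} (Proposition
\ref{soliton}). For $\alpha\ge\frac12$ and $n\ge2$, we show that the largest
eigenvalue test function of \cite{CD,BCD} is a subsolution on the whole sphere. This
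makes their second test function unnecessary. The other cases follow from the
argument of \cite{IM}. A reader who is willing to quote the classification, as
\cite{CH} does, may skip this proof.
\end{enumerate}

The argument also covers $\R^{n+1}$, by taking $\psi=1$ below. Further ideas taken
from earlier work are credited where they occur.

Section 2 contains the projection and the classical facts that we quote. Section 3
proves the two estimates and the contraction to a point. Section 4 bounds the
rescaled flow, and Section 5 identifies its limit.

\section{Preliminaries}

Let $\Omega\subset\R^{n+1}$ be a convex body with support function $u:\Sn\to\R$,
and write $u_z=u-\ip zx$. If $\partial\Omega$ is strictly convex, put
\[
X=ux+\nabla u,\qquad W_{ij}=u_{ij}+u\delta_{ij},\qquad
\sigma=\det W,\qquad H=\tr W^{-1}.
\]
Here $X(x)$ is the boundary point with normal $x$, the eigenvalues
$\lambda_1\ge\dots\ge\lambda_n>0$ of $W$ are the principal radii, and $1/\sigma$ is
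the Euclidean Gauss curvature. We write $W^{ij}$ for the inverse of $W$. Integrals
are over $\Sn$ and, unless a measure is shown, with respect to its standard
measure.

To compute at a point, we take an orthonormal frame that diagonalizes $W$ there and
is parallel along geodesics from that point. The tensor $W_{ijk}=\nabla_kW_{ij}$ is
totally symmetric, and
\[
X_i=\lambda_ie_i,\qquad X_{11}=\nabla W_{11}-\lambda_1x,\qquad
W_{11,ii}=W_{ii,11}+\lambda_1-\lambda_i .
\]
Differentiating $(\frac12|X|^2)_i=W_{ik}u_k$ and $(\log\sigma)_k=W^{ij}W_{ijk}$
gives the last two of the identities
\begin{align}
W^{ij}u_{ij}&=n-Hu,\label{I1}\\
W^{ij}(\tfrac12|X|^2)_{ij}&=\tr W-nu+\ip{\nabla u}{\nabla\log\sigma},\label{I2}\\
W^{ij}W_{11,ij}&=(\log\sigma)_{11}
 +\sum_{i,j}\frac{W_{ij1}^2}{\lambda_i\lambda_j}+H\lambda_1-n.\label{I3}
\end{align}

Give $\R^{n+1}\times\R$ the product $(y,a)\cdot(y',a')=\ip y{y'}+\kappa aa'$, and
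realize $\NN$ as the component of $\{P\cdot P=\kappa\}$ containing $(0,1)$. Any
chosen point can be placed at $(0,1)$. The projection centered there is
$\pi(y,a)=y/a$. It maps an open hemisphere onto $\R^{n+1}$ if $\kappa=1$, and
hyperbolic space onto the open unit ball if $\kappa=-1$. It takes geodesics to
lines. A strictly convex hypersurface bounds a convex body, which for $\kappa=1$
lies in an open hemisphere \cite{dW}. So the following reduction, used in
\cite{CH}, applies.

\begin{lemma}\label{proj}
The projection preserves strict convexity. Up to reparametrization, \eqref{flow} is
equivalent to the equation
\begin{equation}\label{eq}
u_t=-F,\qquad F=\psi(X,x)\,\sigma^{-\alpha},
\end{equation}
for the support function of the body $\Omega_t$ bounded by $\pi(M_t)$, where
\begin{equation}\label{psi}
\psi(y,x)=(1+\kappa|y|^2)^{\frac{1+(n+2)\alpha}2}
          (1+\kappa\ip yx^2)^{\frac{1-(n+2)\alpha}2}.
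\end{equation}
\end{lemma}

\begin{proof}
Let $a=(1+\kappa|X|^2)^{1/2}$ and $b=(1+\kappa u^2)^{1/2}$. Then $P=(X,1)/a$ and
$\nu=(x,-\kappa u)/b$. The two fundamental forms are
\[
P_i\cdot P_j=\frac{\lambda_i\lambda_j}{a^2}
 \Big(\delta_{ij}-\frac{\kappa u_iu_j}{a^2}\Big),\qquad
-P_{ij}\cdot\nu=-\frac{\ip{X_{ij}}x}{ab}=\frac{W_{ij}}{ab}.
\]
The second is a positive multiple of the Euclidean one. Their determinants are
$\sigma^2b^2a^{-2n-2}$ and $\sigma(ab)^{-n}$, so $K=(a/b)^{n+2}/\sigma$. Finally,
$P_t\cdot\nu=u_t/(ab)$.
\end{proof}

Besides John's ellipsoid theorem and Blaschke's selection theorem (see \cite{Sch}),
we quote three classical facts.

\smallskip\noindent
\textbf{(A) Parabolic theory} \cite{Kry,Lie}. For smooth $\psi>0$, equation
\eqref{eq} is parabolic and concave in $\nabla^2u$ where $W>0$. Strictly convex
data therefore have a unique solution for a short time. Suppose that $|X|\le C$ and
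$C^{-1}\le W\le C$ on $[t_1-\delta,t_1]$. By the Krylov and Schauder estimates,
each derivative of $u$ at time $t_1$ is then bounded in terms of
$n,\alpha,C,\delta$ and bounds for $\log\psi$ and its derivatives.

\smallskip\noindent
\textbf{(B) The local Brunn--Minkowski inequality} (see \cite[Lemma 3.1]{IM}). Let
$u>0$ and $W>0$, and let $\mu$ be the probability measure with density proportional
to $u\sigma$. For every smooth $f$,
\[
n\int f^2\,d\mu-n\Big(\int f\,d\mu\Big)^2\le\int uW^{ij}f_if_j\,d\mu .
\]

\smallskip\noindent
\textbf{(C) The Hopf--Calabi maximum principle} \cite{Cal}. Let $W>0$, let $w$ be
continuous on $\Sn$, and let $C$ be a constant. Suppose that near each point $x_0$
there is a smooth $\tilde w\le w$ such that $\tilde w=w$ and
$W^{ij}\tilde w_{ij}+C|\nabla\tilde w|\ge0$ at $x_0$. Then $w$ is constant.

\smallskip
Facts (B) and (C) are used only in Proposition \ref{soliton}.

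\section{Convergence to a point}

By Lemma \ref{proj}, the first part of Theorem \ref{main} is a case of the
following result of \cite{CH}. See \cite{GHL} for more general speeds.

\begin{theorem}\label{point}
Let $\partial\Omega_0$ be strictly convex, and let $\psi$ be smooth and positive
near $\Omega_0\times\Sn$. Then the maximal strictly convex solution of \eqref{eq}
exists for a finite time $T$, and $\Omega_t$ shrinks to a point as $t\to T$.
\end{theorem}

The bodies $\Omega_t$ decrease, so $\log\psi$ and its derivatives stay bounded at
$(X,x)$. Constants $C$, and those implied by $O(\cdot)$, may depend on
$n,\alpha,\psi,\Omega_0$, but never on time. Let $r(t)$ and $d(t)$ be the inradius
and diameter of $\Omega_t$. With the bounded vector $V=(D_y\log\psi)(X,x)$, define
\[
\cL f=F^{-1}f_t-\alpha W^{ij}f_{ij}+\ip V{\nabla f}.
\]
If $f$ attains its maximum over $\Sn\times[0,t_1]$ at a positive time, then
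$\cL f\ge0$ there.

\begin{lemma}\label{evol}
For $z\in\Omega_0\cup\{0\}$, and in the frame chosen in Section 2,
\begin{align}
\cL u_z&=\alpha Hu_z+O(1),&
\cL F&=(\alpha H+O(1))F,\label{E1}\\
\cL(\tfrac12|X|^2)&=-\alpha\tr W+O(|X|),&
\cL\log W_{11}&\le C(\lambda_1+\lambda_1^{-1}).\label{E2}
\end{align}
\end{lemma}

\begin{proof}
The formula for $u_z$ follows from \eqref{I1}. Put
$\gamma=\log F+\alpha\log\sigma=\log\psi(X,x)$. Since $X_t=-Fx-\nabla F$, the chain
rule gives
\[
\gamma_t=-\ip V{Fx+\nabla F},\quad
\gamma_i=\lambda_i\ip V{e_i}+O(1),\quad
\gamma_{11}=\ip V{\nabla W_{11}}+O(1+\lambda_1^2).
\]
Also $\gamma_t=F_t/F-\alpha W^{ij}(F_{ij}+F\delta_{ij})$, which gives the formula
for $F$. By \eqref{I2},
\[
\cL(\tfrac12|X|^2)=(n\alpha-1)u-\alpha\tr W
 -\sum_iu_i\big(\gamma_i-\lambda_i\ip V{e_i}\big)=-\alpha\tr W+O(|X|).
\]
Finally,
$F^{-1}\partial_tW_{11}=-F_{11}/F-1\le-(\log F)_{11}
=\alpha(\log\sigma)_{11}-\gamma_{11}$.
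By \eqref{I3} and $H\lambda_1\ge n$,
\[
\cL W_{11}\le-\alpha\sum_i\frac{W_{11i}^2}{\lambda_1\lambda_i}+C(1+\lambda_1^2).
\]
The sum cancels in
$\cL\log W_{11}=\lambda_1^{-1}\cL W_{11}
+\alpha\sum_iW_{11i}^2/(\lambda_1^2\lambda_i)$.
\end{proof}

The next lemma is the main estimate. For constant $\ell$ it is proved in \cite{CH},
and test functions of a similar shape are familiar from flows for Minkowski
problems, for instance \cite{LSW}. What matters here is that $\ell$ may tend to
zero, and that nothing is assumed about $F$ or about the size of $\ell'$.

\begin{lemma}\label{radii}
Let $\ell$ be a positive nonincreasing $C^1$ function on $[0,T)$ with
$|X|\le\Lambda\ell$. Suppose that either $\ell$ is constant or $u\ge\ell/\Lambda$.
Then $W\le C\ell$, where $C$ depends also on $\Lambda$ and $\ell(0)$.
\end{lemma}

\begin{proof}
For constants $L,A\ge0$, consider
\[
G=\log\frac{\lambda_1}\ell+L\frac{|X|^2}{2\ell^2}-A\frac u\ell .
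\]
Take $A=0$ if $\ell$ is constant, and $A=\Lambda(1+L\Lambda^2)$ otherwise. In both
cases $AHu\ge0$. Suppose that the maximum of $G$ over $\Sn\times[0,t_1]$ is attained
at a positive time. It remains a local maximum when $\lambda_1$ is replaced by
$W_{11}$. At that point Lemma \ref{evol} gives
\[
0\le\frac{-\ell'}{\ell F}\Big(1+L\frac{|X|^2}{\ell^2}-A\frac u\ell\Big)
 +C(\lambda_1+\lambda_1^{-1})-\frac{\alpha L\lambda_1}{\ell^2}
 +\frac{C(L\Lambda+A)}\ell ,
\]
with $C$ independent of $L$ and $A$. The first term is nonpositive, either because
$\ell'=0$ or by the choice of $A$. Choose $L$ with $\alpha L=1+C\ell(0)^2$ and
multiply by $\ell$. This gives
\[
\frac{\lambda_1}\ell\le C\frac\ell{\lambda_1}+C(L\Lambda+A),
\]
which bounds $\lambda_1/\ell$ at the maximum. The last two terms of $G$ are bounded
everywhere. Hence $G$ and $\lambda_1/\ell$ are bounded above independently of $t_1$.
\end{proof}

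The second estimate is Tso's \cite{Tso}.

\begin{lemma}\label{tso}
At each time, $F\le C\,d\,r^{-1-n\alpha}$.
\end{lemma}

\begin{proof}
Fix $t_1$, and let $\Omega_{t_1}$ contain the ball with center $z$ and radius
$2\rho=r(t_1)$. Then $\rho\le u_z-\rho\le C$ on $[0,t_1]$. Suppose that
$\log F-\log(u_z-\rho)$ attains its maximum at a positive time. The gradient terms
cancel there, and \eqref{E1} gives
\[
0\le\frac{\cL F}F-\frac{\cL u_z}{u_z-\rho}\le\frac{C-\alpha\rho H}{u_z-\rho}.
\]
So $F\le CH^{n\alpha}\le C\rho^{-n\alpha}$ at that point. Since $\rho\le r(0)$, the
bound $F\le C\rho^{-n\alpha}$ also holds at time zero. Thus
$F/(u_z-\rho)\le C\rho^{-1-n\alpha}$ on $[0,t_1]$. At time $t_1$ we have $u_z\le d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Lemma \ref{radii} with $\ell=1$ gives $W\le C_0$, and we may assume $C_0\ge d(0)$.
Hence $F\ge1/C$, and $T<\infty$. We claim that
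\begin{equation}\label{dr}
d^2\le Cr,
\end{equation}
an inequality due to Chou and Wang \cite[Lemma 2.2]{CW}. Let $z$ be the midpoint and
$e$ the direction of a diameter. Then $u_z\ge\frac d2|\ip xe|\ge0$, so
$\nabla^2u_z\le C_0$. Also $\min u_z\le r$. For $0<\theta\le1$, there is an $x$
within distance $\theta$ of a minimum point of $u_z$ such that
$|\ip xe|\ge\sin\theta\ge\theta/2$. Therefore
$\frac14\theta d\le r+\frac12C_0\theta^2$, and $\theta=d/(4C_0)$ gives \eqref{dr}.

If $r$ stayed away from zero, Lemma \ref{tso} would bound $\sigma$ from below.
Then $C^{-1}\le W\le C$, and by (A) the solution would extend past $T$. So $r\to0$,
and $d\to0$ by \eqref{dr}.
\end{proof}

\section{The rescaled flow}

From now on $\psi$ is given by \eqref{psi}, and
\[
\alpha>\frac1{n+2},\qquad q=\frac1\alpha\in(0,n+2),\qquad p=1-q\in(-n-1,1).
\]
Center the projection at the final point $o$. Restart the flow at a time after which
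the enclosed bodies lie in the domain of this projection. Section 3 applies to the
new family $\Omega_t$. Now $u$ decreases strictly to zero, so $u>0$.

Let $B$ be the unit ball. The volume radius, the rescaled time and the rescaled
support function are
\[
R=\big(|\Omega_t|/|B|\big)^{\frac1{n+1}},\qquad s=-\log R,\qquad v=u/R .
\]
Since $(n+1)|\Omega_t|=\int u_z\sigma$ for every $z$, and
$\frac d{dt}|\Omega_t|=-\int F\sigma$, we have
\begin{equation}\label{ds}
\frac{ds}{dt}=-\frac{R'}R=\frac{\int F\sigma}{\int u_z\sigma}>0 .
\end{equation}
Moreover $s\to\infty$ as $t\to T$. From \eqref{psi}, \eqref{dr} and $r\le R$ we get
\begin{equation}\label{small}
|\log\psi(X,x)|\le Cd^2\le C_1R .
\end{equation}

\subsection{Entropy}
For $f>0$ write $\|f\|_m=(|\Sn|^{-1}\int f^m)^{1/m}$, and let $\|f\|_0$ be the
geometric mean. The entropy of \cite{F,A97,GN,AGN} with base point
$z\in\Int\Omega_t$ is
\[
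\cE(t,z)=\log\big(\|u_z\|_p/R\big).
\]
As in \cite[Proposition 2.7]{AGN}, John's theorem shows that it controls the
diameter.

\begin{lemma}\label{john}
There is $\beta>0$ such that $\sup_z\cE(t,z)\ge\beta\log(d/R)-C$.
\end{lemma}

\begin{proof}
Choose $z$ and a centered ellipsoid $E$ with $E\subset\Omega_t-z\subset(n+1)E$. Let
$k\le u_z$ be the support function of $E$. The polar ellipsoid has volume
$\frac1{n+1}\int k^{-n-1}=|B|^2/|E|$, so $\|k\|_{-n-1}\ge R/(n+1)$. If $e$ is the
direction of the longest axis of $E$, then $k\ge\frac d{2(n+1)}|\ip xe|$, so
$\|k\|_{-1/2}\ge d/C$. The number $m=\min\{p,-1\}$ lies strictly between $-n-1$ and
$-\frac12$. H\"older's inequality for $1/k$ therefore gives
$\beta=\beta(n,\alpha)\in(0,1)$ with
\[
\|u_z\|_p\ge\|k\|_m\ge\|k\|_{-1/2}^\beta\,\|k\|_{-n-1}^{1-\beta}
 \ge d^\beta R^{1-\beta}/C.\qedhere
\]
\end{proof}

\subsection{Monotonicity inequality}
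For $z\in\Int\Omega_t$ let $f=\sigma^{-\alpha}/u_z$, and let $\mu$ be the
probability measure with density proportional to $u_z\sigma$. Define the scale
invariant quantity
\[
Q(t,z)=\frac{\int\sigma^{-\alpha}u_z^{p-1}\int u_z\sigma}
            {\int u_z^p\int\sigma^{1-\alpha}}
      =\frac{\int f^{1+q}\,d\mu}{\int f^q\,d\mu\int f\,d\mu}.
\]
Integrating $(f(x)-f(y))(f(x)^q-f(y)^q)\ge0$ against $\mu\otimes\mu$ shows that
$Q\ge1$, with equality only if $f$ is constant. The following is a form of the
corrected monotonicity of \cite{CH}.

\begin{lemma}\label{mono}
For fixed $z$, as long as $z\in\Int\Omega_t$,
\begin{equation}\label{M1}
\frac d{ds}\big(\cE(t,z)+2C_1R\big)\le-\frac1C\big(Q(t,z)-1\big)\le0 .
\end{equation}
Consequently $\cE^\infty=\lim_{t\to T}\cE(t,0)$ exists in $[-\infty,\infty)$, and
\begin{equation}\label{M2}
\limsup_{t\to T}\ \sup_z\cE(t,z)\le\cE^\infty .
\end{equation}
\end{lemma}

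\begin{proof}
By \eqref{ds} and \eqref{small}, for every $p$ including $p=0$,
\[
\frac{d\cE}{ds}
 =1-\frac{\int Fu_z^{p-1}\int u_z\sigma}{\int u_z^p\int F\sigma}
 \le1-e^{-2C_1R}Q\le2C_1R-e^{-2C_1R}(Q-1).
\]
Since $dR/ds=-R$, this proves \eqref{M1}. Now let $t_j\to T$ and
$z_j\in\Int\Omega_{t_j}$, so that $z_j\to0$. For $t\le t_j$, \eqref{M1} gives
$\cE(t_j,z_j)\le\cE(t,z_j)+2C_1R(t)$. Let $j\to\infty$ and then $t\to T$ to obtain
\eqref{M2}.
\end{proof}

\subsection{$C^0$ estimates}
The next lemma adapts the reflection argument by which Guan and Ni
\cite[Section 2]{GN} showed that the entropy point is interior.

\begin{lemma}\label{reflect}
Let $\Omega\ni0$ be a convex body with nonempty interior and support function $h$.
If $\int\ip zx\,h_z^{-q}\ge0$ for all $z\in\Int\Omega$, then $0\in\Int\Omega$.
\end{lemma}

\begin{proof}
Suppose that $0\in\partial\Omega$. The open convex cone
$\Gamma=\bigcup_{\tau>0}\tau\Int\Omega$ meets its dual cone
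$\Gamma^*=\{e:\ip ey\ge0\text{ for all }y\in\Omega\}$. Indeed, otherwise there is a
vector $\eta\ne0$ with $\ip\eta\cdot\ge0$ on $\Gamma$ and $\ip\eta\cdot\le0$ on
$\Gamma^*$. Then $\eta\in\Gamma^*$ and $|\eta|^2\le0$, which is absurd. As
$0\notin\Gamma$, we can take a unit vector $e\in\Gamma\cap\Gamma^*$.

Write $x_e=\ip xe$ and $x'=x-2x_ee$. For small $\tau>0$ we have
$\tau e\in\Int\Omega$, and the hypothesis reads
\[
\int_{x_e>0}\frac{x_e}{(h(x)-\tau x_e)^q}
 \ge\int_{x_e>0}\frac{x_e}{(h(x')+\tau x_e)^q}.
\]
As $\tau\downarrow0$, the left integrand is bounded and decreases, and the right one
increases. Hence
\[
\infty>\int_{x_e>0}x_e\,h(x)^{-q}\ge\int_{x_e>0}x_e\,h(x')^{-q}.
\]
But $e\in\Gamma^*$ implies $h(x')\le h(x)$ for $x_e>0$. This inequality is strict
near $x=e$, because $h(-e)=0<h(e)$. We have a contradiction.
\end{proof}

\begin{theorem}\label{C0}
The limit $\cE^\infty$ is finite, and there is $\Lambda$ such that
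$R/\Lambda\le u\le|X|\le d\le\Lambda R$ on $[0,T)$.
\end{theorem}

\begin{proof}
Lemma \ref{john} and \eqref{M2} show that $d/R$ is bounded. Since $d\ge R$, they
also show that $\cE^\infty>-\infty$.

Suppose that $\min v(\cdot,t_j)\to0$ for some sequence $t_j\to T$. By Blaschke's
theorem we may assume that $v(\cdot,t_j)$ converges uniformly to the support
function $h$ of a convex body $\Omega$. Then $|\Omega|=|B|$ and
$0\in\partial\Omega$. For $z\in\Int\Omega$ and $\varepsilon>0$, \eqref{M2} gives
\[
\log\|h_z\|_p=\lim_j\cE(t_j,R(t_j)z)\le\cE^\infty
 =\lim_j\cE(t_j,0)\le\log\|h+\varepsilon\|_p .
\]
Let $\Phi(a)=a^p/p$, or $\Phi(a)=\log a$ if $p=0$. This function is increasing and
concave, so
\[
0\le\int\big(\Phi(h+\varepsilon)-\Phi(h_z)\big)
 \le\int\big(\varepsilon+\ip zx\big)h_z^{-q}.
\]
Let $\varepsilon\to0$. Lemma \ref{reflect} gives $0\in\Int\Omega$, a contradiction.
\end{proof}

\subsection{$C^2$ estimates}
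These now follow from Section 3 without further computation.

\begin{corollary}\label{C2}
We have $R/C\le W\le CR$ on $[0,T)$. Moreover, $v$ and $\partial_sv$ are bounded in
$C^k(\Sn)$ for every $k$.
\end{corollary}

\begin{proof}
By Theorem \ref{C0}, Lemma \ref{radii} applies with $\ell=R$ and gives $W\le CR$.
Since $r\ge R/\Lambda$ and $d\le\Lambda R$, Lemma \ref{tso} gives
$F\le CR^{-n\alpha}$, that is, $\sigma\ge R^n/C$. Hence $W\ge R/C$.

By \eqref{ds}, it follows that $C^{-1}\le-R^{n\alpha}R'\le C$. Take $t_1$ near $T$
and put $R_1=R(t_1)$. Then $R_1\le R\le CR_1$ on $[t_1-R_1^{1+n\alpha},t_1]$. For
$\tau\in[-1,0]$, the function $R_1^{-1}u(x,t_1+R_1^{1+n\alpha}\tau)$ solves
\eqref{eq} with $\psi(R_1y,x)$ in place of $\psi(y,x)$. It satisfies the hypotheses
of (A) uniformly in $t_1$. This bounds $v$ in every $C^k$, and hence also
$R^{n\alpha}F$ and $\partial_sv=v+F/R'$.
\end{proof}

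\section{Convergence to a sphere}

We first classify the possible limits. The result is due to \cite{BCD}, and to
\cite{A03} when $n=1$. Step 1 below is the proof of \cite[Theorem 4.1]{IM}. The
function $w$ in Step 3 comes from \cite{CD,BCD}, where it is examined at its maximum
points. Our choice of barrier gives a differential inequality for it at every point.

\begin{proposition}\label{soliton}
Let $0<q<n+2$, and let $h>0$ be a smooth support function with $W>0$. If
$h^q\sigma$ is constant, then $h$ is constant.
\end{proposition}

\begin{proof}
Here $X,W,\sigma,H$ are formed from $h$.

\emph{Step 1: $q>2$.} The measure $\mu$ in (B) has density proportional to $h^p$,
where $p=1-q$. Put $\bar X=\int X\,d\mu$ and $J=\int|\nabla h|^2d\mu$. Apply (B) to
each coordinate of $X$, sum, and integrate by parts:
\[
n\int h^2d\mu+nJ-n|\bar X|^2\le\int h(\Delta h+nh)\,d\mu=n\int h^2d\mu-(p+1)J .
\]
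Since $\Delta x=-nx$, we also have $n\int h^{p+1}x=(p+1)\int h^p\nabla h$. With
$m=n+1+p=n+2-q>0$, this says that $\bar X=\frac mn\int\nabla h\,d\mu$. Therefore,
for all $q$ under consideration,
\begin{equation}\label{IMineq}
mJ\le n|\bar X|^2\le\frac{m^2}nJ .
\end{equation}
If $q>2$, then $m<n$, and so $J=0$.

\emph{Step 2: $n=1$.} Now $h''+h$ is a positive multiple of $h^{-q}$. By uniqueness
for this ODE, the body is symmetric about the line spanned by any critical point of
$h$. If there are two such lines, then $\bar X=0$, and $J=0$ by \eqref{IMineq}.
Otherwise the only critical points are a pair $\pm e$, and $h$ is a strictly
monotone function of $\ip xe$. Then $\int\ip xe h^{-q}\ne0$, which contradicts
$\int\ip xe(h''+h)=0$.

\emph{Step 3: $q\le2\le n$.} Put $c=1-q/n\in[0,1)$ and
\[
w=h\lambda_1-\tfrac c2|X|^2 .
\]
Fix any point $x_0$, and let $a_i=h_i/h$ and $y_i=W_{11i}$ at that point. Choose a
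unit vector field $\xi$ near $x_0$ such that, at $x_0$,
\[
\xi=e_1,\qquad\nabla_1\xi=-\sum_{i>1}a_ie_i,\qquad\nabla_k\xi=0\quad(k>1).
\]
Let $\omega=W(\xi,\xi)$ and $\tilde w=h\omega-\frac c2|X|^2$. Then $\tilde w\le w$,
with equality at $x_0$. Using $\ip{\nabla^2_{kk}\xi}\xi=-|\nabla_k\xi|^2$, we find at
$x_0$ that $\omega_i=y_i$ and
\[
W^{ij}\omega_{ij}=W^{ij}W_{11,ij}
 -\frac1{\lambda_1}\sum_{i>1}\big(4a_iy_i+2(\lambda_1-\lambda_i)a_i^2\big).
\]
The equation gives $(\log\sigma)_i=-qa_i$ and
$(\log\sigma)_{11}=q(1-\lambda_1/h+a_1^2)$. Insert these in
\eqref{I1}--\eqref{I3}, and keep only the terms with $i=1$ or $j=1$ in the sum in
\eqref{I3}. The terms containing $H$ cancel, and $cn=n-q$ yields
\[
W^{ij}\tilde w_{ij}\ge c(n\lambda_1-\tr W)+h\sum_iS_i\ge h\sum_iS_i ,
\]
where
\begin{align*}
S_1&=\frac{y_1^2}{\lambda_1^2}+\frac{2a_1y_1}{\lambda_1}+(1+c)qa_1^2,\\
S_i&=\frac{2y_i^2}{\lambda_1\lambda_i}+\frac{2a_iy_i}{\lambda_i}
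 -\frac{4a_iy_i}{\lambda_1}-2\Big(1-\frac{\lambda_i}{\lambda_1}\Big)a_i^2+cqa_i^2
 \qquad(i>1).
\end{align*}
Differentiating $\tilde w$ once gives $y_i=(c\lambda_i-\lambda_1)a_i+\tilde w_i/h$.
The quantities $a_i$, $y_i$, $\lambda_i^{\pm1}$ and $h^{\pm1}$ are bounded
independently of $x_0$. So, up to errors bounded by $C|\nabla\tilde w|$,
\[
S_1=(1+c)\,q\,\frac{n-1}n\,a_1^2,\qquad
S_i=\Big(2(1-c)^2\frac{\lambda_i}{\lambda_1}+2(1-c)+cq\Big)a_i^2 .
\]
Each coefficient is at least $q/n$. Hence, at $x_0$,
\begin{equation}\label{sub}
W^{ij}\tilde w_{ij}+C|\nabla\tilde w|\ge\frac qn\,\frac{|\nabla h|^2}h\ge0 .
\end{equation}
By (C), $w$ is constant. Then $\tilde w$ has a local maximum at $x_0$, and
\eqref{sub} forces $\nabla h(x_0)=0$. As $x_0$ was arbitrary, $h$ is constant.
\end{proof}

\begin{proposition}\label{conv}
As $t\to T$, the rescaled support function $v$ converges to $1$ in $C^\infty(\Sn)$.
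\end{proposition}

\begin{proof}
Since $\cE^\infty$ is finite, \eqref{M1} shows that the nonnegative function
$Q(t,0)-1$ is integrable in $s$. By Theorem \ref{C0} and Corollary \ref{C2} it is
Lipschitz in $s$, so it tends to zero. By the same two results, every sequence of
times tending to $T$ has a subsequence along which $v$ converges smoothly to a
support function $h>0$ with $W>0$. For this limit $Q=1$, so $\sigma^{-\alpha}/h$ is
constant. By Proposition \ref{soliton}, $h$ is constant, and $h=1$ because the
volume is $|B|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence, uniqueness and contraction follow from Lemma \ref{proj}, fact (A) and
Theorem \ref{point}. Let $\alpha>\frac1{n+2}$. By Proposition \ref{conv},
$R^{-1}\pi(M_t)$ converges smoothly to the unit sphere. The map
$\Theta=\exp_o^{-1}\circ\,\pi^{-1}$ is smooth, with $\Theta(0)=0$ and
$D\Theta(0)=I$. So $R^{-1}\Theta(Ry)\to y$ smoothly on compact sets, and
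$R^{-1}\exp_o^{-1}(M_t)$ also converges smoothly to the unit sphere. Finally,
\eqref{ds}, \eqref{small} and Proposition \ref{conv} give $-R^{n\alpha}R'\to1$.
Therefore $R^{1+n\alpha}/(T-t)\to1+n\alpha$, which gives the rescaling stated in the
theorem.
\end{proof}

\end{document}
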